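# A short proof of the Shelah–Spinas theorem on $\mathcal P(\omega)/\mathrm{fin}$ and its square

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Shelah and Spinas proved that in the Mathias model the distributivity number of $\mathcal P(\omega)/\mathrm{fin}$ is $\omega_2$, while that of its square is $\omega_1$. We give a short proof. Apart from the basic theory of countable support iterations, it needs only pure decision and the Laver property. It uses no ultrafilters, games or auxiliary forcings.

## Introduction

The distributivity number of a separative partial order $P$ is the least $\kappa$ for which the complete Boolean algebra $\mathrm{r.o.}(P)$ fails to be $\kappa$-distributive. Equivalently (see [J, p. 158]), it is the least size of a family of dense open subsets of $P$ whose intersection is not dense. We use only the second description.

Write $\mathfrak h$ for the distributivity number of $\mathcal P(\omega)/\mathrm{fin}$, and $\mathfrak h(2)$ for that of the forcing product $(\mathcal P(\omega)/\mathrm{fin})^2$. Both orders are $\sigma$-closed, and $\omega_1\le\mathfrak h(2)\le\mathfrak h\le 2^\omega$. Whether $\mathfrak h(2)<\mathfrak h$ is possible is a question going back to Balcar, Pelant and Simon [BPS, 4.14(2)]. It was answered in [ShSp].

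**Theorem (Shelah, Spinas).** *A countable support iteration of Mathias forcing of length $\omega_2$ over a model of CH forces $\mathfrak h=\omega_2$ and $\mathfrak h(2)=\omega_1$.*

The first equality is folklore. For the second, Shelah and Spinas classify, up to Rudin–Keisler equivalence, the Ramsey ultrafilters over suitable intermediate models that are induced by reals of the final model. This takes an absoluteness theory for the iteration, some descriptive set theory and an auxiliary forcing. A game argument then yields the theorem.

Pawlikowski and Stadnicki [PS] improved the classification. They proved it for $q$-points, and for Mathias forcing followed by any forcing with the Laver property. Halbeisen, Horvath and Shelah [HHSh] obtained a related result for Mathias forcing relative to a Ramsey ultrafilter. These two papers are the closest to the present one. (I have seen only the abstract of [PS], so comparisons with it concern its stated theorem.)

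As in those papers, the tail of the iteration enters here only through its Laver property. This way of reducing an iteration to its first step goes back to Laver [L] and Miller [Mi]. The simplification comes from two changes.

First, nothing has to be classified. It is enough to know that any two reals induce filters on an intermediate model that are nearly coherent, in the sense of Blass [Bl1], by a map in that model. So we construct neither ultrafilters nor isomorphisms between them.

Second, this weaker statement follows from one short lemma about a single Mathias real, Lemma 3.1. The corresponding step in [HHSh] is proved with two applications of the ultrafilter game and a filtration of an elementary submodel by finite sets. Here it comes from observing that certain limit sets $z_t$ are finite.

The argument does not use any result of [ShSp], [PS] or [HHSh]. The classification can be recovered from it in a few lines (Remark 3.2).

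## 1. Mathias forcing and its iteration

A natural number is identified with the set of its predecessors, so $A\setminus l=\{i\in A:i\ge l\}$. The increasing enumeration of an infinite set $m\subseteq\omega$ is written $m(0),m(1),\dots$. We represent $\mathcal P(\omega)/\mathrm{fin}$ by $([\omega]^\omega,\subseteq^*)$. Its square is represented by $R=[\omega]^\omega\times[\omega]^\omega$, ordered by $\subseteq^*$ in each coordinate.

Mathias forcing consists of the pairs $(s,A)$ with $s\subseteq\omega$ finite, $A\subseteq\omega$ infinite, and every element of $s$ below $\min A$. We put $(t,B)\le(s,A)$ if $s\subseteq t\subseteq s\cup A$ and $B\subseteq A$. A Mathias real $m$ over a model $M$ determines the generic filter $\{(s,A)\in M:s\subseteq m\subseteq s\cup A\}$. By density, if $c\in M$ and $m\cap c$ is infinite, then $m\subseteq^* c$.

A model $W\supseteq N$ has the *Laver property over* $N$ if the following holds. For every $g\in{}^\omega\omega\cap W$ bounded by a function in $N$, there is a sequence $\langle S(n):n<\omega\rangle\in N$ with $g(n)\in S(n)$ and $|S(n)|\le 2^n$ for all $n$.

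From now on $V\models\mathrm{CH}$, $\langle P_\alpha:\alpha\le\omega_2\rangle$ is the countable support iteration of Mathias forcing, and $G$ is $P_{\omega_2}$-generic over $V$. Let $V_\alpha=V[G\cap P_\alpha]$. Let $m_\alpha$ be the Mathias real over $V_\alpha$ added at stage $\alpha$, so that $V_{\alpha+1}=V_\alpha[m_\alpha]$. We quote three standard facts.

**Fact 1.1** (pure decision; [B, 9.3]). *For every Mathias condition $(s,A)$ and every sentence $\varphi$ of the forcing language, there is an infinite $B\subseteq A$ such that $(s,B)$ decides $\varphi$.*

**Fact 1.2** (see [A], [B], [Bl2, §11]). *$P_{\omega_2}$ is proper, has the $\aleph_2$-chain condition and forces $2^\omega=\omega_2$. For $\alpha<\omega_2$, CH holds in $V_\alpha$. If $\alpha\le\omega_2$ has uncountable cofinality, then every real of $V_\alpha$ lies in $V_\beta$ for some $\beta<\alpha$.*

**Fact 1.3.** *For every $\beta<\omega_2$, $V[G]$ has the Laver property over $V_\beta$.*

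Indeed, $V[G]$ is an extension of $V_\beta$ by a countable support iteration of Mathias forcing ([B, §5], [G, 4.6]). Mathias forcing has the Laver property [BJ, §7.4], and countable support iterations of proper forcings preserve it [G, 6.33].

## 2. Outline of the proof

We begin with the folklore half, and include the usual argument.

**Theorem 2.1.** $V[G]\models\mathfrak h=\omega_2$.

*Proof:* We have $\mathfrak h\le 2^\omega=\omega_2$. In $V[G]$, let $D_\nu$ ($\nu<\omega_1$) be dense open in $[\omega]^\omega$, and let $a\in[\omega]^\omega$. Choose a function $F$ such that $F(\nu,b)\subseteq b$ and $F(\nu,b)\in D_\nu$ for all $\nu<\omega_1$ and $b\in[\omega]^\omega$. Let $\dot F$ be a name for it.

In $V$, for each $\beta<\omega_2$ fix $P_\beta$-names $\dot b^\beta_\xi$ ($\xi<\omega_1$) forced to list $[\omega]^\omega\cap V_\beta$. By the chain condition there is $\gamma(\beta)<\omega_2$ such that each of the $\aleph_1$ statements "$n\in\dot F(\nu,\dot b^\beta_\xi)$" is decided by a maximal antichain contained in $P_{\gamma(\beta)}$. Take $\alpha<\omega_2$ of cofinality $\omega_1$, closed under $\gamma$, with $a\in V_\alpha$. By Fact 1.2, the restriction of $F$ to $\omega_1\times([\omega]^\omega\cap V_\alpha)$ belongs to $V_\alpha$.

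Let $e:\omega\to a$ be the increasing enumeration of $a$, and let $\nu<\omega_1$. In $V_\alpha$, any Mathias condition $(s,A)$ can be extended to $(s,e^{-1}[F(\nu,e[A])])$. By genericity, $e[m_\alpha]$ is therefore almost contained in a member of $D_\nu$. So $e[m_\alpha]$ is a subset of $a$ that belongs to every $D_\nu$. ∎

It remains to prove:

**Theorem 2.2.** $V[G]\models\mathfrak h(2)=\omega_1$.

We derive it from the following proposition, which is proved in §3.

**Proposition 2.3.** *Let $m$ be a Mathias real over a model $M$ of ZFC, and let $W$ have the Laver property over $M[m]$. For any infinite $x,y\subseteq\omega$ in $W$ there is a finite-to-one $f\in{}^\omega\omega\cap M$ such that $f[a]\cap f[b]$ is infinite whenever $a,b\in\mathcal P(\omega)\cap M$, $x\subseteq^* a$ and $y\subseteq^* b$.*

The antichains in the next proof take the place of the game in [ShSp].

*Proof of Theorem 2.2:* Work in $V[G]$. For finite-to-one $f\in{}^\omega\omega$ let
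$$D_f=\{(a,b)\in R: f[a]\cap f[b]\text{ is finite}\}.$$
This set is open. It is also dense: given $(a,b)$, choose disjoint infinite sets $c\subseteq f[a]$ and $d\subseteq f[b]$, and pass to $(a\cap f^{-1}[c],\,b\cap f^{-1}[d])$. By Fact 1.3, Proposition 2.3 applies to $M=V_\alpha$, $m=m_\alpha$ and $W=V[G]$. It gives:

> $(*)$ For all $\alpha<\omega_2$ and $p\in R$ there is a finite-to-one $f\in V_\alpha$ such that no $q\in D_f\cap V_\alpha$ satisfies $p\le q$.

Assume towards a contradiction that $\mathfrak h(2)>\omega_1$. For $\alpha<\omega_2$, CH holds in $V_\alpha$, so the set
$$E_\alpha=\bigcap\{D_f: f\in V_\alpha\text{ is finite-to-one}\}$$
is dense open. For $q\in R$ let $o(q)$ be the least $\alpha$ with $q\in V_\alpha$. If $q\in E_\alpha$, then $o(q)>\alpha$, by $(*)$ with $p=q$.

For every maximal antichain $\mathcal A\subseteq R$, the set
$$\mathcal A^+=\{p\in R:\ \exists q\in\mathcal A\ (p\le q\text{ and }p\in E_{o(q)})\}$$
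is dense open. By our assumption we can therefore choose, recursively for $\xi\le\omega_1$, maximal antichains $\mathcal A_\xi$ with $\mathcal A_\xi\subseteq\mathcal A_\eta^+$ for all $\eta<\xi$.

Fix $p\in\mathcal A_{\omega_1}$. For $\xi<\omega_1$ let $q_\xi$ be the unique member of $\mathcal A_\xi$ above $p$. If $\eta<\xi$, the member of $\mathcal A_\eta$ witnessing $q_\xi\in\mathcal A_\eta^+$ lies above $p$, so it is $q_\eta$. Thus $q_\xi\in E_{o(q_\eta)}$. In particular the ordinals $o(q_\xi)$ increase strictly, and their supremum $\alpha<\omega_2$ has cofinality $\omega_1$.

Let $f\in V_\alpha$ be given by $(*)$ for $\alpha$ and $p$. By Fact 1.2, $f\in V_{o(q_\eta)}$ for some $\eta<\omega_1$. Then $q_{\eta+1}\in D_f\cap V_\alpha$ and $p\le q_{\eta+1}$, contrary to the choice of $f$. ∎

## 3. Proof of Proposition 2.3

The lemma below says that a set which is thin relative to a Mathias real stays close to that real, as measured by a ground model partition of $\omega$ into intervals.

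**Lemma 3.1.** *Let $m$ be a Mathias real over $M$. Let $z\in M[m]$ be a subset of $\omega$ with $|z\cap m(n)|\le 2^{n+1}$ for all $n$. Then there is a finite-to-one $f\in{}^\omega\omega\cap M$ with $f[z]\subseteq^* f[m]$.*

*Proof:* Work in $M$, and suppose that $(s,A_0)$ forces the hypothesis for a name $\dot z$. It suffices to find $f$ and an infinite $B\subseteq A_0$ such that $(s,B)$ forces $f[\dot z]\subseteq^* f[\dot m]$. Let $T$ be the set of finite $t$ with $s\subseteq t\subseteq s\cup A_0$.

For $t\in T$ and $i<\omega$, consider the infinite sets $A\subseteq A_0$ such that $(t,A\setminus l)$ decides "$i\in\dot z$" for all large $l$. They form an open subset of $([A_0]^\omega,\subseteq^*)$, which is dense by Fact 1.1. There are only countably many pairs $(t,i)$, so we can fix one $A$ that works for all of them. Put
$$z_t=\{i<\omega:(t,A\setminus l)\Vdash i\in\dot z\text{ for all large }l\}.$$
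Then for every $t\in T$ and $k<\omega$,
$$(t,A\setminus l)\Vdash\dot z\cap k=z_t\cap k\quad\text{for all large }l.\tag{1}$$
For $l\ge k$ the same condition forces $\dot m(|t|)\ge k$, and hence $|z_t\cap k|\le 2^{|t|+1}$. This bound does not depend on $k$, so *each $z_t$ is finite*.

We now choose numbers $k_0\le b_0<k_1\le b_1<\cdots$ with $b_j\in A$. Suppose that $k_i$ and $b_i$ have been chosen for $i<j$. Let $T_j$ be the finite set of all $t$ with $s\subseteq t\subseteq s\cup\{b_i:i<j\}$. First take $k_j$ so large that
$$z_t\subseteq k_j\quad\text{for all }t\in T_j.\tag{2}$$
Then, using (1), take $b_j\in A$ so large that
$$(t,A\setminus b_j)\Vdash\dot z\cap k_j=z_t\quad\text{for all }t\in T_j.\tag{3}$$
Let $B=\{b_j:j<\omega\}$ and $f(i)=|\{j:k_j\le i\}|$. The function $f$ is finite-to-one, and it is constant on each interval $[k_j,k_{j+1})$.

Let $m$ be a Mathias real over $M$ with $s\subseteq m\subseteq s\cup B$, and let $z$ be the value of $\dot z$. Suppose that $b_j\notin m$, and put $t=m\cap b_j$. Then $t\in T_j\subseteq T_{j+1}$ and $m\setminus t\subseteq A\setminus b_{j+1}$. So $(t,A\setminus b_{j+1})$ belongs to the generic filter. By (3) for $j+1$ and (2) for $j$,
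$$z\cap k_{j+1}=z_t\subseteq k_j,$$
that is, $z$ misses $[k_j,k_{j+1})$. Consequently, whenever $z$ meets $[k_j,k_{j+1})$, the point $b_j$ of that interval belongs to $m$. Hence $f[z\setminus k_0]\subseteq f[m]$. ∎

*Proof of Proposition 2.3:* Let $J_n=[m(n),m(n+1))$. Define $g_x(n)=\min(x\cap J_n)$ if $x$ meets $J_n$, and $g_x(n)=0$ otherwise. Define $g_y$ likewise. Both functions are bounded by $n\mapsto m(n+1)$. By the Laver property there are sequences $S_x,S_y\in M[m]$ of sets of size at most $2^n$ with $g_x(n)\in S_x(n)$ and $g_y(n)\in S_y(n)$ for all $n$. Let
$$z=\bigcup_{n<\omega}\Big(J_n\cap\big(S_x(n)\cup S_y(n)\big)\Big).$$
Then $z\in M[m]$, the sets $z\cap x$ and $z\cap y$ are infinite, and $|z\cap m(n)|\le\sum_{i<n}2^{i+1}<2^{n+1}$. Let $f\in M$ be given by Lemma 3.1.

Suppose that $a\in M$ and $x\subseteq^* a$. Then $a\cap z$ is infinite. Since $f$ is finite-to-one and $f[z]\subseteq^* f[m]$, the set $f[a]\cap f[m]$ is infinite. So $m$ has infinite intersection with $f^{-1}[f[a]]$. This set belongs to $M$, and therefore it almost contains $m$. Thus $f[m]\subseteq^* f[a]$.

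In the same way, $f[m]\subseteq^* f[b]$ whenever $b\in M$ and $y\subseteq^* b$. As $f[m]$ is infinite, so is $f[a]\cap f[b]$. ∎

This completes the proof of the theorem.

**Remark 3.2.** Although it was not needed above, the classification from [ShSp] and [PS] follows quickly. In the setting of Proposition 2.3, suppose that $D=\{a\in\mathcal P(\omega)\cap M:x\subseteq^* a\}$ is a $q$-point over $M$. This means that $D$ is an ultrafilter on $\mathcal P(\omega)\cap M$, and that every finite-to-one function in $M$ is one-to-one on a member of $D$. Let $U$ be the ultrafilter induced in the same way by $m$.

Proposition 2.3, applied to $x$ and $m$, gives a finite-to-one $f\in M$ with $f_*(D)=f_*(U)$. It is one-to-one on some $a\in D$ and, by genericity, on some $b\in U$. After shrinking, we may assume that $f[a]=f[b]$ and that $a$ and $b$ are coinfinite. Then $(f\restriction a)^{-1}\circ(f\restriction b)$ extends to a permutation of $\omega$ in $M$ that carries $U$ to $D$.

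## References

[A] U. Abraham, *Proper forcing*, in: Handbook of Set Theory, Springer (2010), 333–394.

[B] J. E. Baumgartner, *Iterated forcing*, in: Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge Univ. Press (1983), 1–59.

[BJ] T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters (1995).

[Bl1] A. Blass, *Near coherence of filters I: Cofinal equivalence of models of arithmetic*, Notre Dame J. Formal Logic 27 (1986), 579–591.

[Bl2] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer (2010), 395–489.

[BPS] B. Balcar, J. Pelant, P. Simon, *The space of ultrafilters on N covered by nowhere dense sets*, Fund. Math. 110 (1980), 11–24.

[G] M. Goldstern, *Tools for your forcing construction*, Israel Math. Conf. Proc. 6 (1993), 305–360.

[HHSh] L. Halbeisen, S. Horvath, S. Shelah, *A unique Q-point and infinitely many near-coherence classes of ultrafilters*, arXiv:2505.17960 (2025).

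[J] T. Jech, *Set Theory*, Academic Press (1978).

[L] R. Laver, *On the consistency of Borel's conjecture*, Acta Math. 137 (1976), 151–169.

[Mi] A. W. Miller, *There are no Q-points in Laver's model for the Borel conjecture*, Proc. Amer. Math. Soc. 78 (1980), 103–106.

[PS] J. Pawlikowski, W. Stadnicki, *Mathias forcing and ultrafilters*, Arch. Math. Logic 55 (2016), 857–865.

[ShSp] S. Shelah, O. Spinas, *The distributivity numbers of $\mathcal P(\omega)/\mathrm{fin}$ and its square*, Trans. Amer. Math. Soc. 352 (2000), 2023–2047.
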